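\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\BA}{\mathbb A}\nc{\BC}{\mathbb C}\nc{\BG}{\mathbb G}\nc{\BH}{\mathbb H}
\nc{\BL}{\mathbb L}\nc{\BN}{\mathbb N}\nc{\BP}{\mathbb P}\nc{\BZ}{\mathbb Z}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CF}{\mathcal F}\nc{\CH}{\mathcal H}
\nc{\CK}{\mathcal K}\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}\nc{\CQ}{\mathcal Q}\nc{\CR}{\mathcal R}\nc{\CX}{\mathcal X}
\nc{\fS}{\mathfrak S}\nc{\ft}{\mathfrak t}
\nc{\sn}{\mathsf n}\nc{\arm}{\mathsf a}\nc{\leg}{\mathsf l}\nc{\sZ}{\mathsf Z}
\nc{\lam}{\lambda}\nc{\bnab}{\overline\nabla}\nc{\Lt}{\otimes^L}
\DeclareMathOperator{\soc}{soc}\DeclareMathOperator{\tp}{top}
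\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Twisted differential forms on Laumon spaces and the Procesi bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Finkelberg and Shiraishi obtained the Macdonald polynomials of $SL(N)$ as limits of Euler characteristics of twisted differential forms on Laumon spaces. We determine the limit of each cohomology group entering these Euler characteristics, with an explicit stable range. The answer is a free supercommutative algebra tensored with the syzygies of a module of sections of the Procesi bundle on the Hilbert scheme of points in the plane. For non-dominant twists we prove an effective vanishing theorem, valid in all cohomological degrees at once.
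\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notations}
We work over $\BC$. Fix $N\ge2$ and put $r=N-1$, $V=\BC^N$. The diagonal torus $T\subset GL(V)$ acts on $V$ by characters $z_1,\dots,z_N$. A weight of $SL(N)$ is written as $\lam\in\BZ^N$ with $\lam_N=0$, so the dominant weights are partitions. We put
$$n=\sum\lam_i,\qquad\|\lam\|=\sum|\lam_i|,\qquad\lam_{ab}=\lam_a-\lam_b.$$
Integer sequences with the same sum are compared in the dominance order. For a partition $\mu$ we write $\mu'$ for its transpose, $\rho_\mu$ for the irreducible representation of the symmetric group, $\fS_\mu$ for the Young subgroup, $S^\mu$ for the Schur functor, and $\sn(\mu)=\sum(i-1)\mu_i$. The arm and the leg of a box are denoted by $\arm$ and $\leg$.

Let $C=\BP^1$ with coordinate $x$. The group $\BG_m$ rotates $C$ so that $x$ has weight $q^{-1}$. As usual, $(p;q)_l=\prod_{i=0}^{l-1}(1-q^ip)$.

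\subsection{Laumon spaces and Macdonald polynomials}
For $\alpha=(d_1,\dots,d_r)\in\BN^r$ put $d=\min d_i$. The Laumon space $\CQ^\alpha$ is the smooth projective variety of flags of subsheaves
$$W_1\subset\dots\subset W_r\subset W_N=V^*\otimes\CO_C,\qquad\rk W_i=i,\quad\deg W_i=-d_i.$$
It carries the $\BG_m\times GL(V)$-equivariant line bundle $\CO(\lam)=\bigotimes_i\det(W_i|_0)^{-\lam_{i,i+1}}$. We study the groups
$$H^{j,k}_\alpha(\lam)=H^k(\CQ^\alpha,\Omega^j\otimes\CO(\lam)).$$
By \cite[Theorem 1.6]{BFS}, if $\lam$ is not dominant, each of them vanishes for large $\alpha$. If $\lam$ is dominant, then
\begin{equation}\label{bfs}
\lim_{\alpha\to\infty}\sum_{j,k}(-1)^{j+k}t^j\ch H^{j,k}_\alpha(\lam)
=H_0(t)\prod_{a<b}\frac{(t^{b-a};q)_{\lam_{ab}}}{(qt^{b-a-1};q)_{\lam_{ab}}}\;P_\lam(z;q,t),
\end{equation}
where $P_\lam$ is the Macdonald polynomial and $H_0$ is an explicit rational function. Our aim is to compute the individual terms of this alternating sum.

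\subsection{A module coming from the Hilbert scheme}\label{nabla}
Let $\lam$ be dominant, with $\ell$ nonzero parts. Let $\CP$ be the Procesi bundle on $\Hilb^n(\BC^2)$, that is, the direct image of the structure sheaf of the isospectral Hilbert scheme \cite{H}. It is a sheaf of modules over $\BC[x,y]\rtimes\fS_n$, where $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$.

Let $U_\lam$ be the affine open set of subschemes of the plane whose coordinate ring has the basis $x^{a-1}y^{i-1}$, $1\le a\le\lam_i$. Let
$$Y_\lam\subset U_\lam\times\Spec\BC[u],\qquad u=(u_1,\dots,u_\ell),$$
be the closure of the locus where the $u_i$ are distinct and the subscheme consists of $\lam_i$ distinct points on each line $y=u_i$. We will see that $Y_\lam\simeq\BA^{n+\ell}$. Give the variables $x$ the weight $q^{-1}$, and the variables $y,u$ the weight $t$. Using the graded $\Hom$, define
$$\nabla_\lam=t^{\sn(\lam)}\Hom_{\BC[u]}\bigl(\Gamma(Y_\lam,\CP),\BC[u]\bigr).$$

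\subsection{The cohomology groups}
Let $s$ be one more variable. Set
$$\sigma_0(\zeta)=\frac1{(1-\zeta)(1-t\zeta)},\qquad
\sigma_l(\zeta)=\frac{\prod_{i=1}^{l-1}(1+sq^it\zeta)}{\prod_{i=0}^l(1-q^i\zeta)}\quad(l>0),$$
$$A_\lam=(1-t)^{\ell-r}\prod_{1\le a<b\le r}\sigma_{\lam_{ab}}(t^{b-a}).$$

\begin{Thm}\label{main}
Let $0\le j\le d-\|\lam\|$.
\begin{enumerate}
\item If $\lam$ is not dominant, then $H^{j,k}_\alpha(\lam)=0$ for all $k$.
\item If $\lam$ is dominant, then $H^{j,k}_\alpha(\lam)=0$ for $k>j$.
\item Let $\lam$ be dominant and $m\le d-j$. For every $k$, the $GL(V)$-character of the $q^m$-weight space of $H^{j,k}_\alpha(\lam)$ is the coefficient of $s^{j-k}t^jq^m$ in
$$\CH_\lam=A_\lam\sum_is^i\ch\Bigl(V^{\otimes n}\otimes\Tor_i^{\BC[y]}(\nabla_\lam,\BC)\Bigr)^{\fS_n}.$$
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
Let $\lam$ be dominant.
\begin{enumerate}
\item The specialization $s=-1$ of $\CH_\lam$ is the right side of \eqref{bfs}.
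\item The values of $j-k$ which occur in the limit $d\to\infty$ are exactly the integers from $0$ to $\sum_{1\le a<b\le N}\max(\lam_{ab}-1,0)$.
\item If $N\ge3$ and $\lam$ is regular, the formula of Theorem \ref{main}(3) fails for $m=d-j+1$.
\end{enumerate}
\end{Cor}

For example, let $N=2$ and $n>0$. Then $\nabla_\lam=\BC[x]^*\otimes\BC[u_1]$, every $y_e$ acts by $u_1$, and (3) is Bott's formula on $\CQ^\alpha=\BP^{2d+1}$.

For general $N$ two cases of (3) were known. For $j=0$ the limit is a dual global Weyl module \cite{BF}, and for $\lam=0$ it is given by the Betti numbers found in \cite{FK}. Part (1) makes the vanishing in \cite{BFS} effective and uniform in $k$; the argument given there treats a different regime, in which one $d_i$ is large compared with the others. The cohomology of tautological bundles on Quot schemes of $\BP^1$ is studied in \cite{MOS,GLS}.

The proof combines two known ideas. One is Teleman's weight estimate for cohomology with supports \cite{T}, in the setting of $\Theta$-strata \cite{HL}. The other is the triangularity of the Procesi bundle, due to Haiman \cite{H99,H}; see also \cite{BeF}. Our use of triangular complexes is close in spirit to the categorification of Macdonald polynomials by complexes of $\mathfrak g[x,\xi]$-modules \cite{Kh,KKM}. We do not use the results of \cite{BFS}.

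We do not compute the weights $m>d-j$, and we do not claim that the term $\|\lam\|$ in the range is optimal. We have no closed formula for the $\Tor$ groups of $\nabla_\lam$, and the method is confined to $SL(N)$.

\subsection{Organization of the paper}
Section \ref{S:str} describes four stratifications. Section \ref{S:pro} establishes the properties of $\nabla_\lam$, and Section \ref{S:tri} gives a numerical criterion for a complex to be a direct sum of copies of $\nabla_\lam$. In Section \ref{S:red} we express $H^{j,k}_\alpha(\lam)$ through a complex on $C^n$ and prove the vanishing statements. In Section \ref{S:fin} we verify the criterion.

\section{Hodge cohomology and stratifications}\label{S:str}

\subsection{Hodge complexes}
We work in dg derived categories of complexes graded by the weights $q^mt^j$. We call $j$ the \emph{Hodge degree}. Put $P(K)=\sum_is^i\ch H_i(K)$, where $i$ is the homological degree. Inequalities between series are coefficientwise.

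For a smooth Artin stack $X$ with cotangent complex $\BL_X$, let
$$\Omega_X=\bigoplus_jt^j\Lambda^j\BL_X[j],\qquad\BH(X,F)=R\Gamma(X,\Omega_X\otimes F).$$
Thus $H^k(X,\Lambda^j\BL_X\otimes F)$ has Hodge degree $j$ and homological degree $j-k$. For $X=[Y/G]$ with $G$ reductive, $\Omega_X$ is the Cartan complex $\Omega_Y\otimes\BC[\mathfrak g]$ with the contraction differential. In particular $\BH(BG,\CO)=\BC[\mathfrak g]^G$, which defines Chern classes.

The Atiyah class of a perfect complex $E$ is an $\Omega_X$-linear endomorphism $y$ of $\Omega_X\otimes E$ of weight $t$. It makes $\Omega_X\otimes E^{\otimes n}$ a module over $\BC[y_1,\dots,y_n]\rtimes\fS_n$. If $E$ is a vector bundle, the direct image of $\Omega_{\Spec\Sym E}$ to $X$ is
\begin{equation}\label{vb}
\Sym_{\Omega_X}\operatorname{Cone}(y)=\bigoplus_{n\ge0}\bigl((\Omega_X\otimes E^{\otimes n})\Lt_{\BC[y]}\BC\bigr)^{\fS_n}.
\end{equation}
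By base change it suffices to check this for $X=BGL(\rk E)$, where it is the definition of the Cartan complex.

On $C^{(\theta)}=\BP^\theta$ let $\CO(1)$ have the fibre $\CO_C(D)|_0$ at a divisor $D$, and put $G_{\theta,l}=\BH(C^{(\theta)},\CO(l))$ for $l\ge0$. Forms on $C^{(\theta)}$ are the invariant forms on $C^\theta$, so $G_{\theta,l}=\Sym^\theta G_{1,l}$. Hence
\begin{equation}\label{sym}
\sum_\theta\zeta^\theta P(G_{\theta,l})=\sigma_l(\zeta).
\end{equation}
For $l>0$ only the groups $H^0(\Omega^j(l))$ contribute to $G_{\theta,l}$.

\subsection{The weight estimate}
By a \emph{stratum} in $X$ we mean a smooth locally closed substack $S$ with a map $\pi:S\to Z$ to a smooth stack, a section of $\pi$, and a central cocharacter $h$ of the automorphism groups of $Z$. We require that $\pi$ be a tower of vector bundle stacks or an affine space bundle, and that both $\BL_{S/Z}$ and the normal bundle $\CN$ have negative $h$-weights on $Z$. The next lemma is the computation of \cite[Sections 2 and 7]{T}.

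\begin{Lem}\label{tel}
Let $S$ be a stratum of codimension $c$. Let $F$ be a perfect complex whose $h$-weights on $Z$ are at most $w$, and put $\BH_S=R\Gamma_S(X,\Omega_X\otimes F)$.

(a) If $w<0$, then $\BH_S=0$. In general $\BH_S$ vanishes in Hodge degrees $j<c-w$.

(b) If $w=0$, then $\BH_S\simeq t^c\,\BH(Z,F_0)$ as a module over $\BH(X,\CO)$, where $F_0$ is the part of $F|_Z$ of $h$-weight zero.

(c) In each Hodge degree, $\BH_S$ is a finite extension of complexes $R\Gamma(Z,G)$ with $G$ perfect.
\end{Lem}

\begin{proof}
Fix $j$. Filter by the order of the pole along $S$, then by the conormal sequence, and then by the polynomial degree along the fibres of $\pi$. Up to shifts, the quotients are the complexes
$$R\Gamma\bigl(Z,\ F\otimes\Sym^b\CN\otimes\det\CN\otimes\Lambda^a\CN^*\otimes\Lambda^{j-a}\BL_S\otimes\Sym^e\BL_{S/Z}\bigr)$$
with $a\le\min(j,c)$. The coefficients have $h$-weights at most $w-b-e-(c-a)$. So the filtration is finite in each $h$-weight. Since $R\Gamma(Z,-)$ kills all nonzero $h$-weights, we get (a) and (c).

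If $w=0$, only $b=e=0$, $a=c$ survives, with coefficient $F_0\otimes\Lambda^{j-c}\BL_Z$. Hence the Gysin map $t^c\,\BH(S,F)\to\BH_S$ and the restriction $\BH(S,F)\to\BH(Z,F_0)$ are isomorphisms. Both are linear over $\BH(X,\CO)$.
\end{proof}

\subsection{Stacks of flags}\label{flags}
Let $\CM=\CM^\alpha$ be the stack of flags $W_1\subset\dots\subset W_r=W$ of vector bundles on $C$ with $\rk W_i=i$ and $\deg W_i=-d_i$; the inclusions are inclusions of sheaves. Let $\CM^\circ$ be the open substack where $W$ has no summand of positive degree. Let $\CX\to\CM^\circ$ be the vector bundle with fibre $\Hom(W,W_N)$. Then $\CQ^\alpha$ is open in $\CX$.

We view flags as representations of a linear quiver in coherent sheaves, with an extra fixed vertex $W_N$ in the case of $\CX$. For two such representations, $\RHom(A,B)$ is the fibre of
$$\bigoplus\RHom(A_i,B_i)\to\bigoplus\RHom(A_i,B_{i+1}).$$
This computes the Euler form $\chi(A,B)$. It also shows that $\Ext^2(A,B)=0$ if the arrows of $A$ are injective. In particular $\CM$ and $\CX$ are smooth.

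Consider the following canonical filtrations of $W$.
\begin{itemize}
\item[(I)] On $\CM$: the saturations $\overline W_a$ of the $W_a$.
\item[(II)] On $\CM\setminus\CM^\circ$: the sum $E\subset W$ of the line bundle summands of positive degree.
\item[(III)] On $\CX\setminus\CQ^\alpha$: the kernel $E$ of $W\to W_N$.
\end{itemize}
Intersecting with the $W_i$, we get a filtration of the flag. Fix the ranks and degrees of all these intersections. Let $S$ be the stack of flags filtered in this way, and $Z$ the stack of their associated graded objects. Let $h$ act on the graded pieces with strictly decreasing weights. These are arbitrary in case (I), and equal to $1,0$ in cases (II) and (III).

Then $S$ is a stratum. Indeed, $S\to Z$ is a tower of vector bundle stacks by the vanishing of $\Ext^2$. The map from $S$ to the ambient stack is injective on points. It is unramified because, in each case, there is no nonzero homomorphism from a graded piece to a later one. The numerical invariants are semicontinuous; in case (II) one first compares $\deg E=h^0(W(-1))$ and $\deg E-\rk E=h^0(W(-2))$. If they do not jump under a specialization, the flat limit of the canonical filtration is canonical. So $S$ is closed in an open substack, and the strata can be enumerated so that their initial unions are open. Finally, $\CN|_Z$ is the sum of the groups $\Ext^1$ from earlier pieces to later ones, and the tangent complex of $\pi$ involves only the opposite pairs. This gives the signs of the $h$-weights.

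We also need a fourth family of strata:
\begin{itemize}
\item[(IV)] On $[\CQ^\alpha/T]$: the Bia\l ynicki-Birula strata of a regular dominant cocharacter $h$ of $T$.
\end{itemize}

\subsection{Codimensions}\label{codim}
In case (I), the $a$-th graded piece $A^a$ has the terms $L_a(-D_{ai})$ for $i\ge a$, where $L_a=\overline W_a/\overline W_{a-1}$ and $D_{aa}\ge\dots\ge D_{ar}=0$ are divisors. Put $\theta_{ab}=\deg(D_{a,b-1}-D_{ab})$. For $a<b$ we have
\begin{equation}\label{euler}
-\chi(A^a,A^b)=\deg D_{a,b-1},\qquad-\chi(A^b,A^a)=\deg D_{ab}-\chi(L_b,L_a).
\end{equation}
Therefore
$$Z=B\BG_m^r\times\prod_{a<b\le r}C^{(\theta_{ab})},\qquad c=\sum(b-a)\theta_{ab}=\sum_i\beta_i,$$
where $\beta_i=\deg(\overline W_i/W_i)$. The restriction of $\CO(\lam)$ to $Z$ is $\bigotimes_aL_a|_0^{-\lam_a}\otimes\boxtimes_{a<b}\CO(\lam_{ab})$.

In case (IV), the fixed flags are $W_i=\bigoplus_{a\le i}\CO(-D_{ai})z_{w(a)}^{-1}$ with $w\in\fS_N$ and $D_{aN}=0$. A fixed component is $\prod_{a<b\le N}C^{(\theta_{ab})}$, where $\sum_{a\le i<b}\theta_{ab}=d_i$. On it, $\CO(\lam)=z^{w\lam}\otimes\boxtimes_{a<b}\CO(\lam_{ab})$. By \eqref{euler}, for $a<b$ the tangent weight $z_{w(a)}/z_{w(b)}$ has multiplicity $\deg D_{a,b-1}+1$, and its inverse has multiplicity $\deg D_{ab}$. So $c=\sum(b-a-1)\theta_{ab}$ for $w=1$. If $w(i)>w(i+1)$ for some $i$, then
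$$c\ge\deg D_{ii}+1+\sum_{a<i}\deg D_{ai}=d_i+1>d.$$

In cases (II) and (III) we also have $c>d$. To see this, put $E_i=E\cap W_i$, $W'_i=W_i/E_i$ (with $W_0=0$ and $W'_N=W_N$), and
$$k_i=\rk E_i,\quad\kappa_i=k_i-\deg E_i,\quad b_i=-\deg W'_i,\quad f_i=\rk W'_{i+1}-\rk W'_i.$$
The Euler form gives
$$c=\sum_{i=1}^r(k_i-k_{i-1})b_i+
\begin{cases}\sum_{i=0}^{r-1}f_i(\kappa_i-\kappa_r)&\text{in case (II)},\\ \sum_{i=1}^rf_i\kappa_i&\text{in case (III)}.\end{cases}$$
All terms are nonnegative. In case (II) this uses that $E(-1)$ is globally generated, so that $\kappa_r\le\min(0,\kappa_i)$. Take the largest $i$ with $k_i>k_{i-1}$. If $i=r$ in case (II), then $c\ge b_r=d_r+\deg E>d$. Otherwise $f_i\ge1$, and $c\ge b_i+\kappa_i=d_i+k_i>d$.

\section{The Procesi bundle}\label{S:pro}

\subsection{Recollections}
In this section $\lam$ is a partition of $n$, and $I_\lam\in U_\lam$ is the monomial ideal. Haiman \cite{H} proved that the isospectral Hilbert scheme is Cohen--Macaulay, so that $\CP$ is a vector bundle of rank $n!$, and that it is flat over $\BC[x]$ and over $\BC[y]$. The fibre of $\CP$ at $I_\lam$ lies in $x$-degrees $\le\sn(\lam')$ and $y$-degrees $\le\sn(\lam)$. In our weights its Frobenius character is the modified Macdonald polynomial $\widetilde H_\lam(q^{-1},t)$.

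Let $\BA_\lam$ be the locus in the Hilbert scheme where multiplication by $y$ is nilpotent of Jordan type $\lam'$. Let $\BA_\lam^-$ be the locus where multiplication by $x$ is nilpotent of Jordan type $\lam$. These are the two opposite Bia\l ynicki-Birula cells through $I_\lam$ for the torus preserving $dx\wedge dy$; see \cite{ES,N}. They are affine spaces of dimension $n$, closed in $U_\lam$, and they meet only at $I_\lam$, transversally. The coordinates on $\BA_\lam$ have the weights $q^{-\arm-1}t^{-\leg}$, and its conormal space at $I_\lam$ has the weights $q^\arm t^{\leg+1}$, one for each box of $\lam$.

The following lemma is a form of Haiman's triangularity.

\begin{Lem}\label{hai}
Over $U_\lam$ the sheaf $\CP/(x)$ contains only the $\rho_\mu$ with $\mu\ge\lam$, and the multiplicity sheaf of $\rho_\lam$ is a line bundle on $\BA^-_\lam$. The same holds for $\CP/(y)$, with $\lam'$ and $\BA_\lam$ in place of $\lam$ and $\BA_\lam^-$.
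\end{Lem}

\begin{proof}
Each nonzero multiplicity sheaf is Cohen--Macaulay of pure dimension $n$, and is supported on $\bigcup_\kappa\BA^-_\kappa$. Comparing the ranks of the powers of $x$, we see that only the cells with $\kappa\ge\lam$ meet $U_\lam$.

A general point of $\BA_\kappa^-$ is a disjoint union of subschemes with ideals $(x^{\kappa_i},y-f_i(x))$. Above it, $x_1,\dots,x_n$ are part of a system of local coordinates on the isospectral Hilbert scheme. So near this point $\CP/(x)=\CO_{\BA_\kappa^-}\otimes\Ind_{\fS_\kappa}^{\fS_n}\BC$. This gives the first claim. It also shows that the multiplicity sheaf of $\rho_\lam$ is supported on $\BA^-_\lam$ and has generic length one. Such a Cohen--Macaulay sheaf on a smooth variety is a line bundle.
\end{proof}

Write $1,\dots,n$ in the diagram of $\lam$ row by row, and let $i(e)$ be the row containing $e$.

\begin{Lem}\label{Y}
There is an equivariant isomorphism $Y_\lam\simeq\BA_\lam\times\BA^\ell$ over $\BA^\ell$, and the fibre of $Y_\lam$ over $u=0$ is $\BA_\lam\subset U_\lam$.
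\end{Lem}

\begin{proof}
On $U_\lam\times\BA^\ell$ let $\CF$ be the sheaf of $\fS_\lam$-antiinvariants in $\CP[u]/(y_e-u_{i(e)})_e$. It is flat over $\BA^\ell$. The representation $\Ind_{\fS_\lam}^{\fS_n}\mathrm{sgn}$ contains only the $\rho_\mu$ with $\mu\le\lam'$, and it contains $\rho_{\lam'}$ once. So by Lemma \ref{hai}, $\CF/(u)$ is a line bundle on $\BA_\lam$.

When the $u_i$ are distinct, the Procesi bundle factors as a product over the lines $y=u_i$ \cite[Section 3.3]{H}. By the proof of Lemma \ref{hai}, the antiinvariant part of the $i$-th factor is supported exactly on the subschemes of that line. By flatness, the support of $\CF$ is therefore $Y_\lam$.

Near $(I_\lam,0)$ the sheaf $\CF$ is cyclic and flat with smooth special fibre. Hence $Y_\lam$ is smooth over $\BA^\ell$ there, with fibre $\BA_\lam$. For a grading with $\deg x\gg\deg y>0$ its cotangent space has positive degrees. Since $Y_\lam$ is affine and irreducible, $\BC[Y_\lam]$ embeds into the completed local ring and is positively graded. Thus it is a polynomial ring on the cotangent space.
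\end{proof}

\subsection{Socle and top}
For a complex $K$ of $\BC[x,y]\rtimes\fS_n$-modules put
$$\soc K=\RHom_{\BC[x]}(\BC,K),\qquad\tp K=K\Lt_{\BC[y]}\BC.$$
Let $\soc_\mu K$ and $\tp_\mu K$ be the multiplicity complexes of $\rho_\mu$. A bar denotes derived reduction modulo $u$. By Lemma \ref{Y}, $\nabla_\lam$ is free over $\BC[u]$, and $\bnab_\lam=t^{\sn(\lam)}\Gamma(\BA_\lam,\CP)^*$.

Let $\BC[x]^*$ be the restricted dual of $\BC[x]$. Put $J_\lam=\Ind_{\fS_\lam}^{\fS_n}(\BC[x]^*\otimes\BC[u])$, where $y_e$ acts on the inducing module by $u_{i(e)}$.

\begin{Prop}\label{std}
(a) The module $\bnab_\lam$ has only weights $q^mt^j$ with $m,j\ge0$. In Hodge degree $j$ the homology of $\soc\bnab_\lam$ is finite dimensional. If $n>0$, its weights satisfy $0\le m<n+\sn(\lam')+j\lam_1$.

(b) We have $\soc_\mu\bnab_\lam=0$ unless $\mu\ge\lam$, and $\soc_\lam\bnab_\lam=\BC$. There is a map $\nabla_\lam\to J_\lam$ which is an isomorphism on $\soc_\lam$.

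(c) We have $\tp_\mu\bnab_\lam=0$ unless $\mu\le\lam$, and
$$P(\tp_\lam\bnab_\lam)=\Pi_\lam:=\prod_{\square\in\lam}\frac{1+sq^\arm t^{\leg+1}}{1-q^{\arm+1}t^\leg}.$$
\end{Prop}

\begin{proof}
Put $\Gamma=\Gamma(Y_\lam,\CP)$. The module $\overline\Gamma$ is free over $\BC[\BA_\lam]$, with a basis lifted from the fibre at $I_\lam$.

(a) The first claim follows from the lists of weights above. Let $R$ be the polynomial ring in the coordinates with $\leg=0$. Its spectrum consists of the ideals $(f_1(x),yf_2(x),\dots)$ with $f_i$ monic of degree $\lam_i$ and $f_{i+1}\mid f_i$. So $R$ is finite over $\BC[x]^{\fS_n}$.

The part of $\overline\Gamma$ dual to Hodge degree $j$ is a finite free $R$-module, with generators of $x$-degree at most $\sn(\lam')+j\lam_1$. If $n>0$, its local cohomology at $x=0$ lies in strictly smaller $x$-degrees. A module and its local cohomology complex have the same Koszul homology. So this homology lies in $x$-degrees less than $n+\sn(\lam')+j\lam_1$. Now dualize.

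(b) The complex $\soc\bnab_\lam$ is dual, up to a weight, to the sections of $\CP/(x)\Lt\CO_{\BA_\lam}$. Lemma \ref{hai} and transversality give the vanishing, and show that $\soc_\lam\bnab_\lam$ is one dimensional. Hence the multiplicity complex of $\rho_\lam$ in $\Gamma\Lt_{\BC[x]}\BC$ is a free $\BC[u]$-module of rank one. Consider
$$\delta=\prod_e\prod_{i<i(e)}(y_e-u_i)\in\Gamma.$$
Above a general point of $Y_\lam$, this function is nonzero exactly on the orderings with $y_e=u_{i(e)}$ for all $e$. So $\delta$ is killed by each $y_e-u_{i(e)}$. It defines a map $t^{\sn(\lam)}\Ind_{\fS_\lam}^{\fS_n}\BC[x,u]\to\Gamma$, which is injective in $x$-degree zero.

The part of $\Gamma$ of $x$-degree zero is a quotient of $\BC[y,u]$, in which $\rho_\lam$ does not occur below degree $\sn(\lam)$. Thus our map hits a generator of the free module of rank one. Its dual is the required map, and it also fixes the weight of $\soc_\lam\bnab_\lam$.

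(c) By the self-duality of the Koszul complex, $\tp\bnab_\lam$ is dual, up to a shift and a weight, to the sections of $\mathrm{sgn}\otimes\CP/(y)\Lt\CO_{\BA_\lam}$. Lemma \ref{hai} gives the vanishing. It also identifies $\tp_\lam$, up to a shift and a weight, with the dual of $\CO_{\BA_\lam}\Lt\CO_{\BA_\lam}$. The homology of the latter is the exterior algebra of the conormal bundle. So $P(\tp_\lam\bnab_\lam)$ is $\Pi_\lam$ times a monomial. By (a) and (b) its lowest term is $1$.
\end{proof}

\section{Triangular complexes}\label{S:tri}

\subsection{Definitions}
Now $\lam$ is any weight with $n\ge0$. Write $n=n_1+n_2$, and put $\Sigma=\fS_{n_1}\times\fS_{n_2}$ and $\CA=\BC[x,y]\rtimes\Sigma$. The last $n_2$ variables $x_e$ are now given the weight $q$ instead of $q^{-1}$. The \emph{type} of the $\Sigma$-module $\rho_\mu\boxtimes\rho_\nu$ is the partition $\mu+\nu$. The corresponding multiplicity complexes are denoted by $\soc_{\mu\nu}$ and $\tp_{\mu\nu}$.

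A complex $K$ of $\CA$-modules is \emph{admissible} if its Hodge degrees are bounded below, the $x_e$ act locally nilpotently on its homology, and $\soc K$ has finite dimensional homology in each Hodge degree. It is \emph{$\lam$-triangular} if moreover
\begin{itemize}
\item the homology of $\soc K$ has only types $\ge\lam$;
\item the homology of $\tp K$ has no types $>\lam$.
\end{itemize}
For partitions $\mu$ of $n_1$ and $\nu$ of $n_2$ with $\mu+\nu=\lam$, let $\bnab_{\mu\nu}=\bnab_\mu\boxtimes\bnab_\nu$, with $q$ inverted in the second factor. By Proposition \ref{std} it is $\lam$-triangular, and the part of type $\lam$ of its socle is one copy of $\rho_\mu\boxtimes\rho_\nu$.

If $n_2=0$, $\lam$ is dominant, and $K$ is a complex over $\CA[u]$, put
$$B(K)=\bigl(K\Lt_{\BC[y,u]}\BC[u]\bigr)^{\fS_\lam},\qquad y_e\mapsto u_{i(e)}.$$
For $\lam$-triangular $K$ its reduction modulo $u$ is $\tp_\lam\overline K$.

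\begin{Lem}\label{rep}
If $K$ is $\lam$-triangular, then $\RHom_\CA(K,\bnab_{\mu\nu})=(\tp_{\mu\nu}K)^*$. If moreover $B(K)$ is defined, then
$$\RHom_{\CA[u]}(K,\nabla_\lam)=\RHom_{\BC[u]}(B(K),\BC[u]),$$
compatibly with reduction modulo $u$.
\end{Lem}

\begin{proof}
First we show that $\RHom(K,K')=0$ if $K'$ is admissible and $\soc K'$ has only types $>\lam$. The complex $K'$ is the inverse limit of its quotients by the parts of large Hodge degree. So we may assume that it lies in one Hodge degree, with $y$ and $u$ acting by zero. Its minimal injective resolution over $\BC[x]\rtimes\Sigma$ is finite, and consists of modules $\rho\otimes\BC[x]^*$ with $\rho$ of type $>\lam$. Finally
$$\RHom_\CA(K,\rho\otimes\BC[x]^*)=\Hom_\Sigma(\tp K,\rho)=0.$$
Over $\CA[u]$ the same formula holds with $\tp\overline K$ on the right.

By Proposition \ref{std}(b), this applies to the cones of $\bnab_{\mu\nu}\to\overline J_\mu\boxtimes\overline J_\nu$ and $\nabla_\lam\to J_\lam$. So we may replace $\nabla$ by $J$. The lemma now follows by adjunction, because $(\tp K)^{\fS_\mu\times\fS_\nu}=\tp_{\mu\nu}K$ in the absence of types $>\lam$.
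\end{proof}

\begin{Prop}\label{tower}
Let $K$ be $\lam$-triangular. There is a tower $\dots\to K^{(1)}\to K^{(0)}=K$ in which the lowest Hodge degree of $K^{(i)}$ tends to infinity. Its cones are copies of the $\bnab_{\mu\nu}$, one for each element of a homogeneous basis of $\bigoplus_{\mu+\nu=\lam}H(\soc_{\mu\nu}K)$, shifted to the degree and weight of that element. In particular $K=0$ if $\soc K$ has no part of type $\lam$, for example if $\lam$ is not dominant.
\end{Prop}

\begin{proof}
Suppose $K\ne0$. Take its lowest Hodge degree, and in it the highest nonzero homology module. The annihilator of $x$ in this module is nonzero. It is a homology group of $\soc K$, and it embeds in the homology of $\tp K$. So it contains some $\rho_\mu\boxtimes\rho_\nu$, and the two triangularity conditions force $\mu+\nu=\lam$.

Choose a functional on $H(\tp_{\mu\nu}K)$ which does not vanish on this copy. By Lemma \ref{rep} it gives a map $f_0$ from $K$ to a shift of $\bnab_{\mu\nu}$ which does not kill this copy. Hence $f_0$ is surjective on $H(\soc_{\mu\nu})$. Its fibre $K^{(1)}$ is $\lam$-triangular, and the part of type $\lam$ in its socle has lost one irreducible summand.

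Repeat the construction. Each Hodge degree contains finitely many summands to be removed, so it is exhausted after finitely many steps.
\end{proof}

\begin{Prop}\label{split}
Let $n_2=0$, let $\lam$ be dominant, and let $K$ be a $\lam$-triangular complex over $\CA[u]$. Suppose that $H(B(K))\to H(\tp_\lam\overline K)$ is surjective, and that
$$P(\tp_\lam\overline K)\ge P(\soc_\lam\overline K)\,\Pi_\lam.$$
Then equality holds, and $K\simeq H(\soc_\lam\overline K)\otimes\nabla_\lam$.
\end{Prop}

\begin{proof}
Take the tower of $\overline K$, with maps $f_i$ from $\overline K{}^{(i)}$ to shifts of $\bnab_\lam$. The long exact sequences and Proposition \ref{std}(c) give the opposite inequality. So equality holds, and all the maps $H(\tp_\lam\overline K{}^{(i+1)})\to H(\tp_\lam\overline K{}^{(i)})$ are injective. By Lemma \ref{rep}, every $f_i$ extends to $\overline K$.

The extensions form a map $f:\overline K\to H(\soc_\lam\overline K)\otimes\bnab_\lam$; only finitely many of them matter in each Hodge degree. On $H(\soc_\lam)$ this map is triangular with nonzero diagonal entries, hence bijective. Proposition \ref{tower}, applied to its cone, shows that $f$ is an isomorphism.

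By the surjectivity assumption and the graded Nakayama lemma, $B(K)$ is a free $\BC[u]$-complex with zero differential. By Lemma \ref{rep}, $f$ lifts to a map $K\to H(\soc_\lam\overline K)\otimes\nabla_\lam$. The lift is an isomorphism, again by Nakayama.
\end{proof}

\section{From Laumon spaces to powers of the curve}\label{S:red}

\subsection{The complex $\CK$}
For $n\ge0$ define a complex on $C^n$ by
$$\CK=\CK^\alpha=R\mathrm{pr}_*\bigl(\Omega_\CM\otimes\CO(\lam)\otimes(W\otimes\omega_C[1])^{\boxtimes n}\bigr),\qquad\mathrm{pr}:\CM\times C^n\to C^n.$$
It is $\BG_m\times\fS_n$-equivariant. It is a module over $\BH(\CM,\CO)[y]$, where $y_e$ is the Atiyah class of the $e$-th copy of $W$ along $\CM$.

Apply Lemma \ref{tel}(a),(c) to the stratification (I), with parameters in $C^n$. In a given Hodge degree only finitely many strata contribute. So in that degree $\CK$ is computed on an open substack of finite type, and it is a perfect complex.

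Write $\BH(BT,\CO)=\BC[\ft]=\BC[u_1,\dots,u_N]$ with $u_a=c_1(z_a^{-1})$.

\begin{Prop}\label{comp}
In Hodge degrees $j\le d-\|\lam\|$, the complex $\BH(\CQ^\alpha,\CO(\lam))$ vanishes if $n<0$. If $n\ge0$, then in these degrees
$$\BH(\CQ^\alpha,\CO(\lam))\simeq\bigl(V^{\otimes n}\otimes\tp R\Gamma(C^n,\CK)\bigr)^{\fS_n}.$$
For dominant $\lam$ there is also a map
$$\bigl(R\Gamma(C^n,\CK)\Lt_{\BC[y]}\BC[\ft]\bigr)^{\fS_\lam}\to\BH([\CQ^\alpha/T],\CO(\lam)z^{-\lam}),\qquad y_e\mapsto u_{i(e)},$$
which is linear over $\BH(\CM,\CO)\otimes\BC[\ft]$ and is an isomorphism in the same degrees.
\end{Prop}

\begin{proof}
Put $\CR=R\Gamma(C,W\otimes\omega_C[1])$. Then $R\Gamma(C^n,\CK)=\BH(\CM,\CO(\lam)\otimes\CR^{\otimes n})$, and $\CX=\Spec\Sym(V\otimes\CR|_{\CM^\circ})$.

On a stratum of type (II) or (III), $\CO(\lam)$ has $h$-weight $-\sum_{i\in I}\lam_i$, where $I=\{i:k_i>k_{i-1}\}$. So both $\CO(\lam)$ and $\CO(\lam)\otimes\CR^{\otimes n}$ have $h$-weights at most $\|\lam\|$. These strata have codimension greater than $d$. By Lemma \ref{tel}(a), in our range we may replace $\CQ^\alpha$ by $\CX$, and $\CM$ by $\CM^\circ$.

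Now use \eqref{vb}. The scalar automorphisms of $W$ act on $\CO(\lam)$ with weight $-n$, so only the $n$-th summand contributes, and none does if $n<0$.

The last claim is proved in the same way over $\CM\times BT$. There the Atiyah class of $z_a\otimes\CR$ is $y-u_a$, and the twist by $z^{-\lam}$ selects the weight $z^\lam$ in $V^{\otimes n}$.
\end{proof}

\subsection{Local complexes}
For a fixed point $p=(0^{n_1},\infty^{n_2})\in C^n$ put $M_p=R\Gamma_{\{p\}}(\CK)$. With the local coordinate $x^{-1}$ at $\infty$, this is an admissible complex over $\CA$, and
$$\soc_{\mu\nu}M_p=\BH\bigl(\CM,\CO(\lam)\otimes S^\mu(W|_0)\otimes S^\nu(W|_\infty)\bigr).$$
For $p=(0,\dots,0)$ we write simply $M$.

For $g\ge0$ put $\alpha_g=\alpha+g(1,2,\dots,r)$. Tensoring the flags by $\CO(-g\infty)$ identifies $\CM^\alpha$ with $\CM^{\alpha_g}$. Under this identification $\CK^{\alpha_g}=\CK^\alpha\otimes\CO(-g\infty)^{\boxtimes n}$, and $M$ is unchanged.

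\begin{Prop}\label{tri}
The complex $M_p$ is $\lam$-triangular. If $\mu+\nu=\lam$, then $\soc_{\mu\nu}M_p$ has a filtration indexed by the strata (I), with quotients
\begin{equation}\label{D}
t^c\,q^{\sum_i(\nu_i-\nu_{i+1})(d_i-\beta_i)}\;\BC[v_1,\dots,v_r]\otimes\bigotimes_{a<b\le r}G_{\theta_{ab},\lam_{ab}},
\end{equation}
where $v_a=c_1(L_a|_0)$.
\end{Prop}

\begin{proof}
On a stratum (I), the $h$-weights of $\CO(\lam)\otimes S^\mu(W|_0)\otimes S^\nu(W|_\infty)$ are at most $\langle h,\mu+\nu-\lam\rangle$. If this bundle is nonzero and $\mu+\nu\not\ge\lam$, we can choose $h$ to make the bound negative. Then $\soc_{\mu\nu}M_p=0$ by Lemma \ref{tel}(a).

If $\mu+\nu=\lam$, the part of $h$-weight zero is $\bigotimes_a(L_a|_\infty\otimes L_a|_0^{-1})^{\nu_a}\otimes\boxtimes\CO(\lam_{ab})$. The bundle $L_a|_\infty\otimes L_a|_0^{-1}$ is trivial of weight $q^{-\deg L_a}$, and $-\sum_{a\le i}\deg L_a=d_i-\beta_i$. So Lemma \ref{tel}(b) gives \eqref{D}.

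It remains to study the top. Fix a Hodge degree $j$ and a partition $\kappa>\lam$. It has at most $r$ parts, so $S^\kappa V\ne0$. Apply Lemma \ref{tel}(a) to $\CO(\lam)z^{-\kappa}$ on $[\CQ^{\alpha_g}/T]$. On the strata with $w=1$ its $h$-weight is negative. On the other strata its $h$-weight is bounded, while their codimensions tend to infinity with $g$. Reducing modulo $u_1,\dots,u_N$, we find that for $g\gg0$ the weight $z^\kappa$ does not occur in $\BH(\CQ^{\alpha_g},\CO(\lam))$ in Hodge degree $j$.

Let $\varpi:C^n\to C^{(n)}=\BP^n$ be the quotient map. The multiplicity complex of $\rho_\kappa$ in $\varpi_*\tp\CK$, in Hodge degree $j$, is perfect. By Proposition \ref{comp}, all its sufficiently negative twists have no cohomology. By Serre duality and Serre's theorem it is zero. Taking local cohomology at $\varpi(p)$, we see that $\Ind_\Sigma^{\fS_n}\tp M_p$ does not contain $\rho_\kappa$. Since $\Ind(\rho_\mu\boxtimes\rho_\nu)$ contains $\rho_{\mu+\nu}$, the type $\kappa$ does not occur in $\tp M_p$.
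\end{proof}

\subsection{Proof of Theorem \ref{main}(1),(2)}
We may assume $n\ge0$. A nonzero $\BG_m$-equivariant coherent sheaf on $C^n$ has a fixed point in its support, and every fixed point is $\fS_n$-conjugate to some $p$.

If $\lam$ is not dominant, all $M_p$ vanish by Propositions \ref{tri} and \ref{tower}. Hence $\CK=0$, and (1) follows from Proposition \ref{comp}.

Let $\lam$ be dominant. By \eqref{sym}, the complexes \eqref{D} lie in homological degrees $\ge0$. By Proposition \ref{tower}, so do all the $M_p$. By local duality, in each Hodge degree the Serre dual of $\CK$ has no cohomology sheaves in negative cohomological degrees. So $R\Gamma(C^n,\CK)$ lies in homological degrees $\ge0$, and so does its top. Now (2) follows from Proposition \ref{comp}. \qed

\begin{Prop}\label{stab}
For dominant $\lam$, the map $M\to R\Gamma(C^n,\CK)$ is an isomorphism in weight $q^mt^j$ whenever $j+\max(m,n)\le d$.
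\end{Prop}

\begin{proof}
Its cone is filtered by the local cohomology of $\CK$ along the cells $\Delta=\{0\}^{n_1}\times(C\setminus0)^{n_2}$ with $n_2>0$, and along their permutations. The normal vectors to $\Delta$ and the coordinates on $\Delta$ have weight $q$. The derived fibre at $p$ of the $!$-restriction of $\CK$ to $\Delta$ is $q^{n_2}\soc M_p$, up to a shift. So it suffices to show that in Hodge degree $j$ all weights $q^m$ of $q^{n_2}\soc M_p$ have $m>d-j$.

By Proposition \ref{tower}, $\soc M_p$ is built from the complexes $\soc_{\mu\nu}M_p\otimes\soc\bnab_{\mu\nu}$. Suppose the first factor has Hodge degree $j'$. Then $\beta_i\le c\le j'$ in \eqref{D}, so its $q$-exponents are at least $\nu_1(d-j')$. By Proposition \ref{std}(a), the $q$-exponents of the second factor exceed $-n_2-\sn(\nu')-\nu_1(j-j')$. Therefore
$$m>\nu_1(d-j)-\sn(\nu')\ge d-j,$$
because $\sn(\nu')\le(\nu_1-1)n\le(\nu_1-1)(d-j)$.
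\end{proof}

\section{The stable cohomology}\label{S:fin}

\subsection{The action of Chern classes}
From now on $\lam$ is dominant. For $a\le\ell$ let $\{i+1,\dots,i'\}$ be the set of all $b$ with $\lam_b=\lam_a$. Put
$$p_a=i'-a+1,\qquad\epsilon_a=e_{p_a}(u_{i+1},\dots,u_{i'}),\qquad\gamma_a=c_{p_a}\bigl([W_{i'}|_0]-[W_i|_0]\bigr),$$
where $e_p$ is the elementary symmetric function. The ring $\BC[u]$ is free over $\sZ=\BC[\epsilon_1,\dots,\epsilon_\ell]$, of graded rank $\tau=\prod_a(1-t^{p_a})/(1-t)$. Let $\epsilon_a$ act on $M$ by $\gamma_a$, and put
$$K=M\otimes_\sZ\BC[u].$$
Over $\CA$ this is a finite sum of shifts of $M$, so it is $\lam$-triangular. We will apply Proposition \ref{split} to it.

On the quotients \eqref{D}, $\gamma_a$ acts as $\epsilon_a(v)$ plus terms divisible by hyperplane classes of the $C^{(\theta_{ab})}$. Filtering by the cohomological degree on $\prod C^{(\theta_{ab})}$, we see that the homology of these quotients is free over $\sZ$. By \eqref{sym},
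\begin{equation}\label{upper}
P(\soc_\lam\overline K)\le\tau A_\lam.
\end{equation}

\subsection{The highest weight space}
Let $\CB^\alpha$ be the Koszul complex of the $\ell$ classes $\gamma_a-\epsilon_a$ acting on $\BH([\CQ^\alpha/T],\CO(\lam)z^{-\lam})$. Put
$$F^\alpha=\sum_\theta\prod_{a<b\le N}t^{(b-a-1)\theta_{ab}}P(G_{\theta_{ab},\lam_{ab}}),$$
where the sum is over all $\theta$ with $\sum_{a\le i<b}\theta_{ab}=d_i$ for every $i$.

\begin{Lem}\label{hw}
The homology of $\CB^\alpha$ is free over $\BC[\ft]$, and modulo $t^{d+1}$
$$P(\CB^\alpha\Lt_{\BC[\ft]}\BC)=F^\alpha\prod_a(1+st^{p_a}).$$
Modulo $t^{d+1}$, the $z^\lam$-weight space of $\BH(\CQ^\alpha,\CO(\lam))$ has the series $F^\alpha$.
\end{Lem}

\begin{proof}
Use the strata (IV). By Lemma \ref{tel}, those with $w\lam\ne\lam$ contribute nothing. A stratum with $w\lam=\lam$ contributes the Koszul complex of $t^c\,\BC[\ft]\otimes\bigotimes G_{\theta_{ab},\lam_{ab}}$.

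Let $\eta_{ab}$ be the hyperplane class of $C^{(\theta_{ab})}$. On the fixed component, $W_i|_0$ has the Chern roots $u_{w(a)}-\sum_{b>i}\eta_{ab}$, $a\le i$. The classes $\gamma$ involve only indices $i$ with $\lam_i>\lam_{i+1}$. So each class $\gamma-\epsilon$ is a polynomial in $u$ and in the $\eta_{ab}$ with $\lam_{ab}>0$, and it vanishes when these $\eta_{ab}$ are set to zero.

For $l>0$ the class $\eta$ kills the homology of $G_{\theta,l}$, which consists of groups $H^0$. Since $\BC[\eta]$ is hereditary, $G_{\theta,l}$ is isomorphic to a complex with zero action of $\eta$. Hence the Koszul differential is zero. Each stratum thus contributes a free $\BC[\ft]$-module, namely the above tensor product times an exterior algebra with series $\prod(1+st^{p_a})$.

Over the fraction field of $\BC[\ft]$, the Cartan complex is the Koszul complex of a vector field with zero scheme $(\CQ^\alpha)^T$, nondegenerate in the normal directions. So restriction to the fixed locus is an isomorphism there. Consequently the rank of $H(\CB^\alpha)$ is the sum of the ranks of the contributions of the strata. As these are free, induction on the strata shows that all connecting maps vanish, and $H(\CB^\alpha)$ is free.

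The formula follows from Section \ref{codim}, since $c>d$ for $w\ne1$. The last claim is proved in the same way, without the Koszul complex.
\end{proof}

\subsection{A product identity}
From now on the divergent expression $\sigma_l(1)$ stands for the value of $(1-\zeta)\sigma_l(\zeta)$ at $\zeta=1$, which is $\lim_{\theta\to\infty}P(G_{\theta,l})$. In a given Hodge degree of $F^\alpha$ the $\theta_{ab}$ with $b>a+1$ are bounded, while the $\theta_{a,a+1}$ tend to infinity with $d$. So by \eqref{sym},
$$F:=\lim_{d\to\infty}F^\alpha=\prod_{a<b\le N}\sigma_{\lam_{ab}}(t^{b-a-1}).$$
We claim that
\begin{equation}\label{id}
F\prod_a(1+st^{p_a})=\tau A_\lam\Pi_\lam.
\end{equation}
Indeed, $\sigma_0(1)=1/(1-t)$, so
$$\frac{(1-t)^\ell F}{A_\lam}=\prod_{a<b\le N}\frac{\sigma_{\lam_{ab}}(t^{b-a-1})}{\sigma_{\lam_{a,b-1}}(t^{b-a-1})}.$$
The boxes in row $a$ with leg $b-a-1$ have the arms $\lam_{a,b-1},\dots,\lam_{ab}-1$. The factor indexed by $(a,b)$ equals their contribution to $\Pi_\lam$, with one exception. If $\lam_a=\lam_{b-1}>\lam_b$, the numerator contains $1-t^{b-a}$ instead of $1+st^{b-a}$. This happens once for every $a\le\ell$, with $b-a=p_a$. This proves \eqref{id}.

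\subsection{Proof of Theorem \ref{main}(3)}
We have $B(K)=(M\Lt_{\sZ[y]}\BC[u])^{\fS_\lam}$. This is the Koszul complex of the $\gamma_a-\epsilon_a$ on $(M\Lt_{\BC[y]}\BC[u])^{\fS_\lam}$. Recall that $M$ is the same for $\alpha$ and for $\alpha_g$. Propositions \ref{comp} and \ref{stab} therefore give $\BC[\ft]$-linear maps
$$B(K)\otimes\BC[u_{\ell+1},\dots,u_N]\to\CB^{\alpha_g},$$
which are isomorphisms in any given weight for $g\gg0$. By Lemma \ref{hw}, the map $H(B(K))\to H(\tp_\lam\overline K)$ is surjective. By the same lemma, \eqref{id} and \eqref{upper},
$$P(\tp_\lam\overline K)=F\prod_a(1+st^{p_a})=\tau A_\lam\Pi_\lam\ge P(\soc_\lam\overline K)\,\Pi_\lam.$$

Proposition \ref{split} now shows that $P(\soc_\lam\overline K)=\tau A_\lam$ and $K\simeq H(\soc_\lam\overline K)\otimes\nabla_\lam$. Apply the functor $(V^{\otimes n}\otimes\tp(-))^{\fS_n}$ and cancel the factor $\tau$. We obtain
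$$P\bigl((V^{\otimes n}\otimes\tp M)^{\fS_n}\bigr)=\CH_\lam.$$
By Propositions \ref{comp} and \ref{stab}, the left side agrees with $P(\BH(\CQ^\alpha,\CO(\lam)))$ in the weights $q^mt^j$ with $j\le d-n$ and $m\le d-j$. \qed

\subsection{Proof of Corollary \ref{cor}}
(1) By Lemma \ref{Y}, the Frobenius character of $\nabla_\lam$ is
$$\frac{t^{\sn(\lam)}\widetilde H_\lam(q,t^{-1})}{(1-t)^\ell\prod_\square(1-q^{\arm+1}t^\leg)}.$$
The alternating sum of the $\Tor$ groups is obtained by the plethystic substitution $X\mapsto(1-t)X$. This turns the numerator into the integral form $\prod_\square(1-q^\arm t^{\leg+1})P_\lam$; see \cite[Section 2.1]{H}. So at $s=-1$ we have $\CH_\lam=(1-t)^{-\ell}A_\lam\Pi_\lam P_\lam=FP_\lam$ by \eqref{id}. At $s=-1$ we also have $\sigma_l(\zeta)/\sigma_0(\zeta)=(t\zeta;q)_l/(q\zeta;q)_l$. This gives \eqref{bfs}, where $H_0$ is the value of $F$ for $\lam=0$.

(2) Each $q$-weight space of $\nabla_\lam$ is a finite free $\BC[u]$-module. It is also finite over $\BC[y]$, since $\prod_e(u_i-y_e)$ acts by zero. Thus it is a Cohen--Macaulay $\BC[y]$-module of dimension $\ell$, and $\Tor_i$ vanishes for $i>n-\ell=\sum_a\max(\lam_{aN}-1,0)$. Adding the $s$-degree of $A_\lam$ gives the upper bound. By Lemma \ref{hw} the coefficient of $z^\lam$ in $\CH_\lam$ is $F$, and $F$ contains every power of $s$ up to this bound.

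(3) The series $F^\alpha$ counts monomials in bases of the spaces $H(G_{1,\lam_{ab}})$, of degrees $\theta_{ab}$. Deleting the generators of weight $1$ attached to the pairs $(a,a+1)$ embeds these monomials among those counted by $F$. Let $d=d_i$. Let $\xi$ be the even generator of weight $t$ attached to a pair $(a,a+2)$ with $a\le i<a+2$. Let $\xi'$ be the even generator of weight $q$ attached to $(i,i+1)$. The monomial $\xi^j(\xi')^{d-j+1}$ is not in the image, because it would require $d_i\ge d+1$. So $F^\alpha$ and $F$ differ in the coefficient of $t^jq^{d-j+1}$, and Lemma \ref{hw} applies. \qed

\end{document}
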